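\documentclass[11pt]{amsart}
\usepackage{amssymb, tikz-cd}
\usepackage[colorlinks=true, linkcolor=black, citecolor=black, urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Que}[equation]{Question}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Rmk}[equation]{Remark}

\newcommand{\bw}{{\boldsymbol{w}}}
\newcommand{\bp}{{\boldsymbol{p}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Local Acyclicity \& the Banff Algorithm]{Local Acyclicity and the Banff Algorithm}
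\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    A cluster algebra is locally acyclic if its spectrum is covered by acyclic cluster localizations.
    The Banff algorithm of G. Muller searches for such a cover by repeatedly freezing one end or the other of an arrow.
    We prove that the algorithm is not a complete test for local acyclicity.
    For every $n \geq 8$, there are infinitely many mutation classes of connected quivers on $n$ vertices that are locally acyclic, and on which every run of the algorithm fails.
    In particular, a locally acyclic quiver need not be Louise, and neither does a sink-recurrent one.
    To rule out every run, we show that the growth seen in forks persists when only one vertex is required to carry multiple arrows, and we use it to locate all sources and sinks in an infinite mutation class.
\end{abstract}

\maketitle

\section{Introduction} \label{sec-introduction}

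Locally acyclic cluster algebras were introduced by G. Muller in a 2013 paper \cite{muller-la}.
They inherit many of the good properties of acyclic cluster algebras: they are finitely generated, integrally closed, and equal to their upper cluster algebras \cite{muller-la, muller-au}.
The same paper gave a combinatorial test for local acyclicity, the Banff algorithm, and the quivers that pass it are now called Banff quivers.
Muller used the test on marked surfaces, and Muller and Speyer used it on Grassmannians, where they found the stronger Louise property \cite{muller-speyer}.
That property is the hypothesis under which Lam and Speyer studied the cohomology of cluster varieties \cite{lam-speyer}.
Later, Galashin, Lam, Sherman-Bennett, and Speyer proved local acyclicity for braid varieties with a third test, sink-recurrence \cite{glss}.

Every Louise quiver is Banff, and every Banff quiver is locally acyclic.
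The converse of the second statement has remained open.

\begin{Que} \label{que-main}
    Is every locally acyclic quiver Banff? Is every locally acyclic quiver Louise?
\end{Que}

Earlier work has found necessary conditions for being Banff.
Bucher and Machacek showed that Banff quivers admit reddening sequences \cite{bucher-machacek}.
Ervin and Jackson showed that the algorithm only needs sources and sinks, so that Banff quivers lie in the class $\mathcal{P}$ of Kontsevich and Soibelman \cite{ervin-jackson}.
To our knowledge, however, no locally acyclic quiver has been shown to fail either the Banff or the Louise test.
The difficulty is that the algorithm may mutate as it pleases before each step, so one must control an entire, usually infinite, mutation class.
We answer both parts of Question \ref{que-main} negatively.

\begin{Cor} \label{cor-intro}
    For every $n \geq 8$, there are infinitely many mutation classes of connected quivers on $n$ vertices that are sink-recurrent and locally acyclic, but neither Banff nor Louise.
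\end{Cor}

The examples are explicit and are given in Definition \ref{def-examples}.
They admit reddening sequences and are built by triangular extensions and mutations, so the conditions above do not detect them.

Our approach has a parallel in Ervin's work on forks \cite{ervin}.
There, auxiliary vectors are attached to a fork, and inequalities between them are shown to reproduce themselves as long as one avoids the point of return.
The inequalities then exclude a configuration, namely all vertices being red, from an infinite mutation class.
We wish to exclude sources and sinks in a similar way.
A fork has multiple arrows between all pairs of vertices, whereas our examples depend on their single arrows.
Proposition \ref{prop-fork} removes this obstacle: it gives a self-reproducing inequality at \emph{one} vertex with large multiplicities, with no assumption on the rest of the quiver.
The mutations at that vertex then trace out a tree, and Theorem \ref{thm-localize} confines all sources and sinks to a single line of the tree.
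For quivers whose multiplicities are all large, trees of this kind appear in the work of Warkentin \cite{warkentin} and of Fomin and Neville \cite{fomin-neville}.
Theorem \ref{thm-localize} is also related to the observation of Ervin and Neville that reduced reddening sequences of a non-fork avoid forks \cite{ervin-neville}.

Section \ref{sec-prelim} collects the definitions and the published results that we use.
In Section \ref{sec-heavy} we prove the inequality and locate the sources and sinks.
Section \ref{sec-examples} constructs the examples and shows that they are locally acyclic, and Section \ref{sec-failure} shows that they are not Banff.

\section{Preliminaries} \label{sec-prelim}

\subsection{Quivers \& Mutation}

We first fix our notation.

\begin{Def} \label{def-quiver}
    A \textit{quiver} $Q$ is a finite directed graph without loops or oriented 2-cycles.
    We write $q_{ij}$ for the number of arrows $i \to j$ minus the number of arrows $j \to i$, and we call $i$ and $j$ \textit{neighbors} if $q_{ij} \neq 0$.
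    A \textit{source} has no incoming arrows, and a \textit{sink} has no outgoing arrows.
    Deleting a vertex or a set of vertices $V$ gives the full subquiver $Q \setminus V$.

    The \textit{mutation} $\mu_k(Q)$ replaces $q_{ij}$ by $-q_{ij}$ if $k \in \{i,j\}$, and by
    $$q_{ij} + \sgn(q_{ik}) \max(q_{ik}q_{kj}, 0)$$
    otherwise.
    For a sequence $\bw = [i_1, \dots, i_s]$, the quiver $\mu_\bw(Q)$ is obtained by mutating at $i_1$ first and $i_s$ last.
    Sequences are concatenated by juxtaposition.
\end{Def}

Large multiplicities can be destroyed by mutation, but common divisors cannot.

\begin{Lem} \label{lem-divisible}
    Call a vertex $y$ \emph{$N$-divisible} if $N$ divides $q_{yj}$ for all $j$.
    Then $y$ is $N$-divisible in $Q$ if and only if it is $N$-divisible in $\mu_k(Q)$.
\end{Lem}

\begin{proof}
    Mutation either negates $q_{yj}$ or adds a multiple of $q_{yk}$ to it, and mutation is an involution.
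\end{proof}

\begin{Def} \label{def-reddening}
    The \textit{framed quiver} of $Q$ has an additional frozen vertex $i'$ and an arrow $i \to i'$ for each vertex $i$.
    A sequence $\bw$ of vertices of $Q$ is a \textit{reddening sequence} if, after mutating the framed quiver along $\bw$, no arrow points to a frozen vertex.
    In that case the result is $Q$ with arrows $i' \to i$ added, up to a permutation of the vertices of $Q$ \cite{bdp}.
    We call this the \textit{permutation of} $\bw$.
\end{Def}

\begin{Thm}[\cite{cao-li-uniform, muller-mgs}; see \cite{ervin-neville}] \label{thm-reddening}
    The following hold.
    \begin{enumerate}
        \item Suppose that $Q$ is obtained from disjoint quivers $Q_1$ and $Q_2$ by adding arrows from $Q_1$ to $Q_2$.
        If $\bw_i$ is a reddening sequence of $Q_i$, then $\bw_1 \bw_2$ is a reddening sequence of $Q$, and its permutation is the product of theirs.

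        \item Let $\bw$ be a reddening sequence of $Q$ whose permutation fixes $i_1, \dots, i_s$.
        Then $[i_s, \dots, i_1] \bw [i_1, \dots, i_s]$ is a reddening sequence of $\mu_{[i_1, \dots, i_s]}(Q)$.
    \end{enumerate}
\end{Thm}

\subsection{Banff Quivers \& Local Acyclicity}

The three combinatorial tests are as follows.

\begin{Def}[\cite{muller-la, muller-speyer, lam-speyer, glss}] \label{def-banff}
    A \textit{covering pair} is an arrow $i \to j$ that lies on no bi-infinite directed path.
    Each class below is the smallest class that contains the acyclic quivers, is closed under mutation, and obeys the given rule.
    \begin{itemize}
        \item $Q$ is \textit{Banff} if it has a covering pair $i \to j$ with $Q \setminus i$ and $Q \setminus j$ Banff.

        \item $Q$ is \textit{Louise} if it has a covering pair $i \to j$ with $Q \setminus i$, $Q \setminus j$, and $Q \setminus \{i,j\}$ Louise.

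        \item $Q$ is \textit{sink-recurrent} if it has a sink $s$ such that deleting $s$, and deleting $s$ together with its neighbors, both give sink-recurrent quivers.
    \end{itemize}
\end{Def}

Thus $Q$ is Banff exactly when some run of the Banff algorithm succeeds on it.
In the last rule a source may be used in place of a sink, since one mutation turns one into the other.
The next lemma is a weak form of the result of Ervin and Jackson \cite{ervin-jackson}.

\begin{Lem} \label{lem-source}
    Let $Q$ be a Banff quiver with at least one arrow.
    Then some $Q' = \mu_\bw(Q)$ has a source or sink $k$, with a neighbor $k'$, such that $Q' \setminus k$ and $Q' \setminus k'$ are Banff.
\end{Lem}

\begin{proof}
    Any arrow of an acyclic quiver is a covering pair with acyclic deletions.
    So, after mutating, we may assume that $Q$ has a covering pair $i \to j$ with both deletions Banff.
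    Either no infinite path ends at $i$, or no infinite path starts at $j$.
    By symmetry, assume the former.
    The vertices with a nonempty path to $i$ then form an acyclic subquiver that is closed under predecessors and contains neither $i$ nor $j$.
    Mutate once at each of them, in an acyclic order.
    These are mutations at sources, and they turn $i$ into a source.
    They keep the arrow $i \to j$ and the mutation classes of the two deletions.
\end{proof}

\begin{Def}[\cite{muller-la}] \label{def-la}
    Let $\cA$ be a cluster algebra with mutable quiver $Q$ and with all frozen variables inverted.
    For a set $V$ of mutable vertices in a seed, let $x_V$ be the product of their cluster variables, and let $\cA_V$ be the cluster algebra obtained by freezing $V$.
    If $\cA_V = \cA[x_V^{-1}]$, then $\cA_V$ is a \textit{cluster localization}.
    The algebra $\cA$ is \textit{locally acyclic} if $\Spec \cA$ is covered by the spectra of acyclic cluster localizations.
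    We call $Q$ \textit{locally acyclic} if every such $\cA$ is.
\end{Def}

\begin{Thm}[\cite{muller-la, muller-au, bucher-machacek}] \label{thm-muller}
    The following hold.
    \begin{enumerate}
        \item Banff quivers are locally acyclic and admit reddening sequences.

        \item If $\cA_V$ is locally acyclic, then it is a cluster localization of $\cA$.
        Consequently, if $\cA_{V}$ and $\cA_{V'}$ are locally acyclic and $x_V$ and $x_{V'}$ generate the unit ideal of $\cA$, then $\cA$ is locally acyclic.
    \end{enumerate}
\end{Thm}

\subsection{Cluster Categories} \label{subsec-categories}

Our auxiliary vectors will be dimensions of extension groups.
Let $Q$ be a quiver that admits a reddening sequence, and let $W$ be a rigid potential on $Q$ over $\mathbb{C}$ with finite-dimensional Jacobian algebra.
Both conditions on $W$ are preserved by mutation, and rigid potentials are nondegenerate \cite{dwz}.

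Let $\cC = \cC(Q,W)$ be Amiot's cluster category \cite{amiot}.
It is a Hom-finite Krull--Schmidt triangulated category, with functorial isomorphisms $\Ext^1(X,Y) \cong \Ext^1(Y,X)^*$.
We put
$$e(X,Y) = \dim \Ext^1(X,Y).$$
This number is symmetric in $X$ and $Y$, and every triangle $Y_1 \to Y_2 \to Y_3 \to Y_1[1]$ gives
\begin{equation} \label{eq-subadditive}
    e(X,Y_2) \leq e(X,Y_1) + e(X,Y_3).
\end{equation}
An object $X$ is \textit{rigid} if $e(X,X) = 0$.
A \textit{shift} of $X$ is an object $X[p]$ with $p \in \mathbb{Z}$.
We do not distinguish between isomorphic objects.

\begin{Thm} \label{thm-category}
    Each mutation sequence $\bw$ determines a basic cluster-tilting object $T^\bw = \bigoplus_i T_i^\bw$ of $\cC$, whose endomorphism algebra has quiver $\mu_\bw(Q)$.
    Write $T = \bigoplus_i T_i$ for the initial object.
    \begin{enumerate}
        \item \textup{\cite{iyama-yoshino, birs, keller-yang}}
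        Mutating $T^\bw$ at $k$ replaces $Y = T_k^\bw$ by an object $Y'$ with $e(Y,Y') = 1$.
        There are non-split triangles
        $$Y' \to M \to Y \to Y'[1] \quad \text{and} \quad Y \to M^\circ \to Y' \to Y[1],$$
        in which $M \to Y$ is right minimal.
        In some order, $M$ and $M^\circ$ are $\bigoplus_{i \to k} T_i^\bw$ and $\bigoplus_{k \to j} T_j^\bw$, with one summand for each arrow of $\mu_\bw(Q)$.

        \item \textup{\cite{dehy-keller, nakanishi-zelevinsky, plamondon}}
        If $\bw$ is a reddening sequence, then $T^\bw = T[\varepsilon]$, with the summands matched by the permutation of $\bw$.
        The sign $\varepsilon = \pm 1$ depends only on conventions.

        \item \textup{\cite{plamondon, cao-li-enough}}
        If $T_k^\bw$ is a shift of $T_x$, then $\mu_\bw(Q) \setminus k$ is mutation-equivalent to $Q \setminus x$, up to relabelling.

        \item \textup{\cite{iyama-yoshino, keller}}
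        Let $F = \bigoplus_{x \in V} T_x$.
        The category of objects $X$ with $e(X,F) = 0$, modulo the maps that factor through $\operatorname{add} F$, is equivalent to the cluster category of the restriction of $(Q,W)$ to $Q \setminus V$.
        Rigid objects are sent to rigid objects.
    \end{enumerate}
\end{Thm}

Part (2) holds because $g$-vectors are indices, and rigid objects are determined by their indices.
It implies that the shift permutes the objects $T^\bw$, preserving their quivers.
Given this, part (3) is the theorem of Cao and Li that the seeds containing a given cluster variable form a connected subgraph of the exchange graph.

\begin{Def} \label{def-exchange}
    We call the pair $\{Y,Y'\}$ in Theorem \ref{thm-category}(1) an \textit{exchange}.
    Its \textit{support} is the set of indecomposable summands of $M \oplus M^\circ$.
    Since $e(Y,Y') = 1$, the objects $M$ and $M^\circ$, and hence the support, depend only on the pair.
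\end{Def}

\begin{Rmk} \label{rmk-source}
    Suppose that $k$ is a source or sink of $\mu_\bw(Q)$.
    Then one of $M$ and $M^\circ$ vanishes, so $Y' = Y[\pm 1]$.
    No oriented cycle passes through $k$, so $\End(Y) = \mathbb{C}$.
\end{Rmk}

\subsection{Forks}

We will not apply any theorem on forks directly, but they have an analogue in the next section.
A fork, in the sense of Warkentin \cite{warkentin}, has at least two arrows between every two vertices and has a distinguished vertex, its point of return.
Mutation at any other vertex increases the number of arrows and produces a fork whose point of return is the vertex just mutated.
A reduced sequence that once moves away from the point of return therefore does so forever.
Ervin showed that inequalities between $c$-vectors travel along such sequences as well \cite[Proposition 5.2]{ervin}, and he used them to rule out reddening sequences \cite[Lemma 5.8]{ervin}.

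\section{Heavy Exchanges} \label{sec-heavy}

Throughout this section, $Q$ and $\cC$ are as in Subsection \ref{subsec-categories}.

\begin{Def} \label{def-heavy}
    An exchange is \textit{heavy} if every indecomposable summand of $M$ occurs in $M$ at least four times, and likewise for $M^\circ$.
    Let $\cH$ be the graph whose vertices are the objects $T_i^\bw$ and whose edges are the heavy exchanges.
    A path $Y_0, Y_1, \dots$ in $\cH$ is \textit{reduced} if $Y_{i-1} \neq Y_{i+1}$ for all $i$.
\end{Def}

The shift acts on $\cH$ by graph automorphisms.
Two edges at the same vertex of $\cH$ may come from cluster-tilting objects that are very far apart.
Our first lemma compares them nonetheless.

\begin{Lem} \label{lem-triangle}
    Let $\{Y,Y'\}$ and $\{Y,Y''\}$ be exchanges with $Y' \neq Y''$.
    Then there is a triangle $A \to E \to B \to A[1]$ such that $Y$ is a summand of $E$, the object $A$ is in the support of one exchange, and $B$ is in the support of the other.
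\end{Lem}

\begin{proof}
    Write three of the exchange triangles as
    $$Y' \to M \xrightarrow{f} Y \xrightarrow{\delta'} Y'[1], \qquad Y'' \to L \xrightarrow{g} Y \xrightarrow{\delta''} Y''[1],$$
    $$Y \xrightarrow{\iota} L^\circ \xrightarrow{\pi} Y'' \xrightarrow{\gamma} Y[1].$$
    If $\delta'' f = 0$ and $\delta' g = 0$, then $f$ and $g$ factor through each other.
    Being right minimal, they are then isomorphic, which forces $Y' = Y''$.
    Interchanging the two exchanges if necessary, we may assume that $\delta'' f \neq 0$.

    Choose an indecomposable summand $A$ of $M$ such that the restriction $\alpha \colon A \to Y$ of $f$ has $\delta'' \alpha \neq 0$.
    Then $\alpha$ induces a nonzero map $\Ext^1(Y,Y'') \to \Ext^1(A,Y'')$.
    The dual map $\Ext^1(Y'',A) \to \Ext^1(Y'',Y)$ is nonzero too, and its target is spanned by $\gamma$.
    Hence there is a map $\xi \colon Y'' \to A[1]$ with $\alpha[1] \xi = \gamma$.
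    Complete $\xi$ and $\xi\pi$ to triangles
    $$A \to G \xrightarrow{p} Y'' \xrightarrow{\xi} A[1] \quad \text{and} \quad A \to \widetilde{E} \to L^\circ \xrightarrow{\xi\pi} A[1].$$
    The octahedral axiom gives a triangle $Y \xrightarrow{\lambda} \widetilde{E} \to G \to Y[1]$ in which $\lambda$ lifts $\iota$ and the last map is $\pm \gamma p$.
    As $\gamma p = \alpha[1] \xi p = 0$, there is a map $\rho \colon \widetilde{E} \to Y$ with $\rho \lambda = 1_Y$.

    It remains to replace $L^\circ$ by one of its summands.
    Write $L^\circ = \bigoplus_i B_i$ with each $B_i$ indecomposable, and let $\iota_i$ and $\pi_i$ be the components of $\iota$ and $\pi$.
    Form triangles
    $$A \to E_i \to B_i \xrightarrow{\xi \pi_i} A[1],$$
    together with maps $j_i \colon E_i \to \widetilde{E}$ lying over the inclusions $B_i \to L^\circ$.
    Since $A$ and $Y$ are summands of one cluster-tilting object, we have $\Ext^1(Y,A) = 0$.
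    So $\iota_i$ lifts to a map $\lambda_i \colon Y \to E_i$.
    Both $\lambda$ and $\sum_i j_i \lambda_i$ lift $\iota$, and their difference therefore factors through $A$.
    The indecomposable objects $A$ and $Y$ are not isomorphic, so
    $$1_Y - \sum_i \rho j_i \lambda_i$$
    lies in the radical of the local ring $\End(Y)$.
    It follows that some $\rho j_i \lambda_i$ is invertible.
    Then $Y$ is a summand of $E_i$, and we take $B = B_i$ and $E = E_i$.
\end{proof}

This gives the inequality on which everything else rests.

\begin{Prop} \label{prop-fork}
    Let $Y'$ and $Y''$ be distinct vertices of $\cH$ adjacent to $Y$.
    Then every object $X$ satisfies
    $$e(X,Y') + e(X,Y'') \geq 2e(X,Y).$$
\end{Prop}

\begin{proof}
    Take $A$, $B$, and $E$ from Lemma \ref{lem-triangle}, with $A$ in the support of $\{Y,Y'\}$, say.
    Applying \eqref{eq-subadditive} to the exchange triangles, and using heaviness, gives
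    $$e(X,Y) + e(X,Y') \geq 4e(X,A) \quad \text{and} \quad e(X,Y) + e(X,Y'') \geq 4e(X,B).$$
    Applying it to the triangle of the lemma gives
    $$e(X,A) + e(X,B) \geq e(X,E) \geq e(X,Y).$$
    Adding the first two inequalities and using the third proves the claim.
\end{proof}

In particular, at most one edge at $Y$ lowers $e(X,-)$.
That edge plays the part of the point of return: once a reduced path stops descending, it never descends again.

\begin{Cor} \label{cor-forest}
    The graph $\cH$ is a forest.
    If $e(X,-)$ vanishes at both ends of a reduced path in $\cH$, then it vanishes along the whole path.
\end{Cor}

\begin{proof}
    Let $Y_0, \dots, Y_s$ be a reduced path.
    By Proposition \ref{prop-fork}, the non-negative sequence $e(X,Y_i)$ is convex, which proves the second statement.
    For $X = Y_0$ the sequence begins with $0, 1$.
    Thus $e(Y_0,Y_s) \geq s$, and $Y_s \neq Y_0$ whenever $s \geq 1$.
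\end{proof}

We now bring in the action of the shift.

\begin{Def} \label{def-axial}
    An \textit{axis} is a reduced path $(Y_i)_{i \in \mathbb{Z}}$ in $\cH$ such that $Y_{i+h} = Y_i[\varepsilon]$ for all $i$, where $h \geq 1$ and $\varepsilon = \pm 1$ are fixed.
    A vertex $y$ of $Q$ is \textit{axial} if it is $N$-divisible for some $N \geq 4$ and the exchange $\{T_y, T_y^{[y]}\}$ is an edge of an axis.
\end{Def}

\begin{Thm} \label{thm-localize}
    Let $y$ be an axial vertex of $Q$, and let $k$ be a source or sink of $\mu_\bw(Q)$.
    Then some shift $X$ of $T_k^\bw$ satisfies $e(X,T_x) = 0$ for $x = y$ and for every neighbor $x$ of $y$ in $Q$.
\end{Thm}

\begin{proof}
    By Lemma \ref{lem-divisible}, every mutation at $y$ along $\bw$ is a heavy exchange.
    So $Y = T_y^\bw$ lies in the component of $\cH$ that contains $T_y$.
    This component is a tree, and the shift translates a line in it, the axis, by $h$ steps.
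    Let $Z$ be the vertex of the axis nearest to $Y$.
    For $\eta = \pm 1$, the reduced path from $Y$ to $Y[\eta]$ runs from $Y$ to $Z$, along the axis to $Z[\eta]$, and then to $Y[\eta]$.
    It contains $h$ consecutive edges of the axis, and hence a shift of $\{T_y, T_y^{[y]}\}$.

    Put $A = T_k^\bw$.
    By Remark \ref{rmk-source}, mutation at $k$ replaces $A$ by $A[-\eta]$ for some $\eta = \pm 1$.
    If $k = y$, then $A = Y$ is adjacent to $Y[-\eta]$ in $\cH$.
    This edge is then a shift of $\{T_y, T_y^{[y]}\}$ and $h = 1$, so all vertices of the axis are shifts of one another.
    Thus $T_y$ is a shift of $A$, and we may take $X = T_y$.

    Assume then that $k \neq y$.
    The object $Y$ is a summand of both $T^\bw$ and its mutation at $k$.
    This gives
    $$e(A,Y) = 0 \quad \text{and} \quad e(A,Y[\eta]) = e(A[-\eta],Y) = 0.$$
    By Corollary \ref{cor-forest}, the function $e(A,-)$ vanishes on the path from $Y$ to $Y[\eta]$.
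    So a shift $X$ of $A$ has $e(X,T_y) = e(X,T_y^{[y]}) = 0$.
    By \eqref{eq-subadditive}, the function $e(X,-)$ also vanishes on the support of this exchange, which consists of the $T_x$ with $x$ a neighbor of $y$.
\end{proof}

The simplest axial vertices are the divisible sources.

\begin{Lem} \label{lem-axial-source}
    Let $y$ be a source of $Q$ that has a neighbor and is $N$-divisible for some $N \geq 4$.
    Then $y$ is axial.
\end{Lem}

\begin{proof}
    By Remark \ref{rmk-source}, the objects $T_y[i]$ for $i \in \mathbb{Z}$ form a path in $\cH$ that contains $\{T_y, T_y^{[y]}\}$.
    The supports of two consecutive edges are shifts of each other by one step.
    A nonzero rigid object is never isomorphic to its shift by one step, so these supports differ and the path is reduced.
\end{proof}

\section{Locally Acyclic Quivers} \label{sec-examples}

Our examples are built on two surface quivers, both of which go back to Muller's study of marked surfaces \cite{muller-la}.
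Let $P$ be the quiver with two arrows $1 \to 2$ and with single arrows
$$2 \to 3, \quad 2 \to 4, \quad 3 \to 1, \quad 4 \to 1, \quad 3 \to 4, \quad 4 \to 5, \quad 5 \to 3.$$
It comes from a torus with one boundary component carrying two marked points.
The subquiver $R = P \setminus 5$ comes from the same surface with one marked point.
We will see that $P$ is Banff and that $R$ is not.

\begin{Def} \label{def-examples}
    Let $m \geq 4$ and $r \geq 0$.
    The quiver $Q(m,r)$ is obtained from $P$ by adding vertices $u, v, z_1, \dots, z_r$ and arrows
    $$5 \xrightarrow{\ m\ } u \xrightarrow{\ m\ } v \xrightarrow{m^2-1} 5, \qquad z_i \xrightarrow{\ m\ } u, \qquad z_i \xrightarrow{m^2-1} v,$$
    where the labels are multiplicities; see Figure \ref{fig-example}.
    The quiver $K$ is obtained from $P$ by adding vertices $u$ and $v$, with $m$ arrows $u \to v$ and one arrow $v \to 5$.
\end{Def}

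\begin{figure}[ht]
    \centering
    \begin{tikzcd}[row sep=large]
        1 \arrow[rr, "2"] & & 2 \arrow[dll] \arrow[d] \\
        3 \arrow[u] \arrow[rr] & & 4 \arrow[ull, crossing over] \arrow[dl] \\
        & 5 \arrow[ul] \arrow[dl, "m"'] & \\
        u \arrow[rr, "m"] & & v \arrow[ul, "m^2-1"'] \\
        & z_1 \arrow[ul, "m"] \arrow[ur, "m^2-1"'] &
    \end{tikzcd}
    \caption{The Quiver $Q(m,1)$}
    \label{fig-example}
\end{figure}

Mutating $K$ at $v$ gives $v \xrightarrow{m} u \xrightarrow{m} 5 \to v$, and mutating at $u$ next gives the triangle in Definition \ref{def-examples}.
Neither mutation changes $P$, so
\begin{equation} \label{eq-K}
    Q(m,0) = \mu_{[v,u]}(K).
\end{equation}

\begin{Lem} \label{lem-small}
    The quivers $P$, $K \setminus u$, and $K$ are Banff and sink-recurrent, and they remain so after adding isolated vertices.
\end{Lem}

\begin{proof}
    Isolated vertices play no role in the following steps.
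    Let $D$ be the quiver with two arrows $2 \to 3$ and with paths $3 \to 1 \to 2$ and $3 \to 4 \to 2$.

    Mutating $P$ along $[5,3,2,1]$ gives $D$ together with the arrows $5 \to 1$ and $5 \to 4$.
    The vertex $5$ is now a source.
    Deleting $5$ leaves a quiver that becomes acyclic after $[1,4]$, and deleting $1$ leaves one that becomes acyclic after $[4,5]$.
    Deleting $\{5,1,4\}$ leaves an acyclic quiver.
    Hence $P$ is Banff and sink-recurrent.

    Mutating $K \setminus u$ along $[5,v,3,2,1]$ gives $D$ together with the arrows $v \to 1$ and $v \to 5 \to 4$.
    The vertex $v$ is now a source.
    Deleting $v$, deleting $1$, and deleting $\{v,1,5\}$ leave quivers that become acyclic after $[1,4,5]$, $[4,5,v]$, and $[4]$ respectively.
    Hence $K \setminus u$ is Banff and sink-recurrent.

    Finally, $u$ is a source of $K$ whose only neighbor is $v$.
    We have treated $K \setminus u$, while $K \setminus v$ is $P$ with an isolated vertex and $K \setminus \{u,v\} = P$.
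\end{proof}

The sources $z_i$ do not affect local acyclicity, because we may freeze both of their neighbors at once.

\begin{Prop} \label{prop-la}
    Every $Q(m,r)$ is locally acyclic and sink-recurrent.
\end{Prop}

\begin{proof}
    We argue by induction on $r$.
    The case $r = 0$ follows from \eqref{eq-K}, Lemma \ref{lem-small}, and Theorem \ref{thm-muller}.
    Let $r \geq 1$ and $z = z_r$.
    In any cluster algebra with mutable quiver $Q(m,r)$, the exchange relation at $z$ has the form
    $$x_z x_z' = p^+ x_u^m x_v^{m^2-1} + p^-,$$
    where $p^+$ and $p^-$ are units.
    So $x_z$ and $x_u x_v$ generate the unit ideal.
    Freezing $z$ leaves $Q(m,r-1)$, which is locally acyclic by induction.
    Freezing $u$ and $v$ leaves $P$ with isolated vertices, which is Banff.
    Theorem \ref{thm-muller} now shows that $Q(m,r)$ is locally acyclic.

    Likewise, deleting the source $z$ leaves $Q(m,r-1)$, and deleting $\{z,u,v\}$ leaves $P$ with isolated vertices.
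    Both are sink-recurrent, so $Q(m,r)$ is too.
\end{proof}

\section{Failure of the Banff Algorithm} \label{sec-failure}

The Banff algorithm has to freeze $u$ and $v$ one at a time.
We will show that this is fatal and that no mutation offers a way around it.
The following quivers arise after the first step.

\begin{Def} \label{def-broom}
    For $d \geq 4$ and $r \geq 0$, the quiver $B(d,r)$ is obtained from $P$ by adding vertices $y, z_1, \dots, z_r$, with $d$ arrows from $y$ to each of $5, z_1, \dots, z_r$.
\end{Def}

Mutating $Q(m,r) \setminus v$ at its sink $u$ gives $B(m,r)$.
Mutating $Q(m,r) \setminus u$ at each of the sources $z_i$ gives $B(m^2-1,r)$.
Deleting the vertex $5$ from either $Q(m,r)$ or $B(d,r)$ leaves $R$ as a connected component, and we deal with this case first.

\begin{Lem} \label{lem-R}
    A quiver that has $R$ as a connected component is not Banff.
\end{Lem}

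\begin{proof}
    Each of the four mutations of $R$ is isomorphic to $R$, and each arrow of $R$ lies on an oriented cycle.
    So every quiver in the mutation class has a component isomorphic to $R$, and every covering pair lies in another component.
    Deleting either end of the pair keeps the copy of $R$.
    The result follows by induction on the number of vertices.
\end{proof}

To use Section \ref{sec-heavy}, we need reddening sequences and potentials.
The quiver $P$ is Banff, so it has a reddening sequence $\bp$.
By Theorem \ref{thm-reddening}(1), every $B(d,r)$ has a reddening sequence, and $[u,v]\bp$ is a reddening sequence of $K$ whose permutation fixes $u$ and $v$.
Both parts of that theorem, together with \eqref{eq-K}, then show that
\begin{equation} \label{eq-reddening}
    [z_1, \dots, z_r][u,v,u,v]\,\bp\,[v,u]
\end{equation}
is a reddening sequence of $Q(m,r)$.

Let $S$ be the potential on $P$ given by the three internal triangles of its triangulation.
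It is rigid and has a finite-dimensional Jacobian algebra \cite{labardini}.
All oriented cycles of $K$ and $B(d,r)$ lie in $P$, so $S$ has the same two properties on these quivers.
Mutating $(K,S)$ along $[v,u]$ creates and cancels only arrows incident to $u$ or $v$, and adding the sources $z_i$ creates no cycles.
We thus obtain a potential on $Q(m,r)$ with the same two properties, whose restriction to $P$ is $S$.
We use these potentials from now on.

\begin{Lem} \label{lem-no-bricks}
    Let $X$ be an indecomposable rigid object of the cluster category of $Q(m,r)$ or $B(d,r)$, with $\End(X) = \mathbb{C}$.
    If $e(X,T_x) = 0$ for all vertices $x$ outside $R$, then $X = T_x$ for some $x$ outside $R$.
\end{Lem}

\begin{proof}
    Suppose not.
    By Theorem \ref{thm-category}(4), the image $\overline{X}$ of $X$ in the cluster category of $R$ is a nonzero rigid object whose endomorphism ring is a quotient of $\End(X)$.
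    This is the cluster category of the torus with one boundary component and one marked point.
    By \cite{brustle-zhang}, the object $\overline{X}$ is an arc of some triangulation.
    The corresponding cluster-tilting object has the gentle algebra of that triangulation as its endomorphism algebra \cite{abcp}.
    In this algebra, the only relations are products of two arrows from the same triangle.

    Both ends of the arc lie at the one marked point.
    Turning around that point from one end to the other gives a path from the arc to itself in which consecutive arrows come from different triangles.
    This path is nonzero in the gentle algebra, so $\dim \End(\overline{X}) \geq 2$, a contradiction.
\end{proof}

We can now reduce the whole mutation class to the initial quiver.

\begin{Prop} \label{prop-reduce}
    Let $\Gamma$ be $Q(m,r)$ or $B(d,r)$.
    Suppose that $\Gamma$ has an axial vertex outside $R$ that is a neighbor of every other vertex outside $R$.
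    If $\Gamma$ is Banff, then $\Gamma \setminus x$ is Banff for some vertex $x$ outside $R$ that is not a source of $\Gamma$.
\end{Prop}

\begin{proof}
    Take $\bw$, $k$, and $k'$ from Lemma \ref{lem-source}.
    By Theorem \ref{thm-localize}, some shift $X$ of $T_k^\bw$ has $e(X,T_x) = 0$ for all $x$ outside $R$.
    Remark \ref{rmk-source} gives $\End(X) = \mathbb{C}$, so Lemma \ref{lem-no-bricks} shows that $T_k^\bw$ is a shift of $T_x$ for some $x$ outside $R$.
    By Theorem \ref{thm-category}(3), the quiver $\Gamma \setminus x$ is Banff.
    If $x$ is not a source, then we are done.

    Assume that $x$ is a source.
    By Remark \ref{rmk-source}, the exchange of $T^\bw$ at $k$ and the exchange of $T$ at $x$ both have the form $\{Z, Z[1]\}$, with $Z$ a shift of $T_x$.
    These exchanges are therefore shifts of each other, and so are their supports.
    Hence $T_{k'}^\bw$ is a shift of $T_{x'}$ for some neighbor $x'$ of $x$, and $\Gamma \setminus x'$ is Banff.
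    The vertex $x'$ is not a source, and it lies outside $R$ because no source of $\Gamma$ has a neighbor in $R$.
\end{proof}

\begin{Lem} \label{lem-broom}
    No $B(d,r)$ is Banff.
\end{Lem}

\begin{proof}
    Suppose that $r$ is minimal with $B(d,r)$ Banff.
    The source $y$ is axial by Lemma \ref{lem-axial-source}.
    By Proposition \ref{prop-reduce}, deleting $5$ or some $z_i$ leaves a Banff quiver.
    The first option contradicts Lemma \ref{lem-R}.
    The second leaves $B(d,r-1)$, which contradicts minimality.
\end{proof}

The quiver $Q(m,r)$ has no divisible source, so we find its axis from the reddening sequence instead.
This is where we need $r \geq 1$.

\begin{Lem} \label{lem-axial-u}
    If $r \geq 1$, then $u$ is an axial vertex of $Q(m,r)$.
\end{Lem}

\begin{proof}
    The vertex $u$ is the only $m$-divisible vertex of $Q(m,r)$.
    By Lemma \ref{lem-divisible}, every mutation at $u$ is heavy, and the permutation of the sequence \eqref{eq-reddening} fixes $u$.
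    That sequence mutates at $u$ exactly three times.
    By Theorem \ref{thm-category}(2), the successive objects at $u$ form a path
    $$Y_0 = T_u, \quad Y_1, \quad Y_2, \quad Y_3 = T_u[\varepsilon]$$
    in $\cH$.
    Extend it in both directions by $Y_{i+3} = Y_i[\varepsilon]$.
    The last mutation of \eqref{eq-reddening} is at $u$ and ends at $T[\varepsilon]$, so $Y_2 = T_u^{[u]}[\varepsilon]$.
    Thus $\{Y_{-1},Y_0\} = \{T_u^{[u]}, T_u\}$.

    To see that the path is reduced, we compare the supports of its edges.
    \begin{itemize}
        \item The support of $\{Y_{-1},Y_0\}$ consists of the $r+2$ objects $T_5$, $T_v$, and $T_{z_i}$.
        The support of $\{Y_2,Y_3\}$ is a shift of it.

        \item The edge $\{Y_0,Y_1\}$ is taken after mutating at the sources $z_i$.
        Its support consists of the $r+2$ objects $T_5$, $T_v$, and $T_{z_i}^{[z_i]}$.
        It differs from the previous support, since $T_{z_1}^{[z_1]}$ is not a summand of $T$.

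        \item The edge $\{Y_1,Y_2\}$ is taken after the further mutations $[u,v]$.
        By \eqref{eq-K}, deleting the $z_i$ from the quiver at that moment leaves $K$, where the only neighbor of $u$ is $v$.
        So this support has at most $r+1$ elements.
    \end{itemize}
    Consecutive edges therefore have different supports, and $Y_{i-1} \neq Y_{i+1}$ for all $i$.
\end{proof}

We have now assembled everything needed for the main theorem.

\begin{Thm} \label{thm-main}
    For $m \geq 4$ and $r \geq 1$, the quiver $Q(m,r)$ is locally acyclic and sink-recurrent, but it is not Banff.
\end{Thm}

\begin{proof}
    The first two properties are Proposition \ref{prop-la}.
    Suppose that $Q(m,r)$ is Banff.
    The vertex $u$ is axial by Lemma \ref{lem-axial-u}, and its neighbors are $5$, $v$, and the sources $z_i$.
    By Proposition \ref{prop-reduce}, deleting one of $5$, $u$, and $v$ leaves a Banff quiver.
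    Deleting $5$ contradicts Lemma \ref{lem-R}.
    Deleting $u$ or $v$ leaves a quiver mutation-equivalent to $B(m^2-1,r)$ or $B(m,r)$, which contradicts Lemma \ref{lem-broom}.
\end{proof}

The quiver $Q(m,r)$ is connected and has $r+7$ vertices.
The greatest common divisor of the multiplicities at a vertex is $m$ at $u$ and is $1$ at every other vertex.
By Lemma \ref{lem-divisible}, different values of $m$ give different mutation classes, even up to relabelling.
As Louise quivers are Banff, we obtain the result stated in the introduction.

\begin{Cor} \label{cor-main}
    For every $n \geq 8$, there are infinitely many mutation classes of connected quivers on $n$ vertices that are sink-recurrent and locally acyclic, but neither Banff nor Louise.
\end{Cor}

\begin{Rmk}
    Some lower bound on the multiplicities is needed in Section \ref{sec-heavy}.
    Indeed, allowing $d = 1$ in Definition \ref{def-broom} gives $B(1,0) = K \setminus u$, which is Banff.
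    We have not tried to optimize the bound $4$ or the number of vertices.
    Our examples separate the Banff and Louise classes from the locally acyclic one, but not from each other.
    Whether every Banff quiver is Louise, which is problem OPAC-033 of Bucher and Machacek (see \cite{ervin-jackson}), is not settled here.
\end{Rmk}

\end{document}
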